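# Exact Finite Size Effects in Time Averages of the α-XY Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite size effects in the Hamiltonian dynamics of the α-XY model above the critical energy, in every dimension $d$ and for all $0\le\alpha<d$. Apart from an exact normalization term, the time-averaged temperature differs from its infinite-size value by an amount of order $N^{-\min(1,\,2-2\alpha/d)}$, with a logarithm at $\alpha=d/2$. For equilibrium initial data the time-averaged magnetization is of order $N^{-1/2}$. Both amplitudes are explicit. The estimates hold for arbitrarily long averaging times, including infinite time, and no ergodic hypothesis is used. They also cover independent initial data, for all $\alpha<d$ in the case of the temperature and for $\alpha<3d/5$ in the case of the magnetization.

## 1. Introduction

When forces decay slowly, the thermodynamic limit can lose all information about their range. A standard example is the α-XY model [1], which extends the Hamiltonian mean-field (HMF) model [2]:

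$$
H=\frac12\sum_i p_i^2+\frac12\sum_{i,j}J_{ij}\,[1-\cos(q_i-q_j)],\qquad
J_{ij}=\frac{r_{ij}^{-\alpha}}{\tilde N}\ \ (i\ne j),\quad J_{ii}=0. \tag{1.1}
$$

The $N=L^d$ sites form a periodic cubic lattice, and $r_{ij}$ is the shortest Euclidean distance. The normalization is $\tilde N=b+\sum_{j\ne i}r_{ij}^{-\alpha}$, where $b\ge0$ is the value assigned to the diagonal term. For $0\le\alpha<d$ the limiting free energy is that of the HMF model, with a transition at temperature $T=1/2$ and energy density $U=3/4$ [3].

Goto and Yamaguchi [4] found that the range reappears at finite $N$. For $d=1$ and $U>3/4$, their simulations gave discrepancies $\delta_M\propto N^{-\mu_M}$ and $\delta_T\propto N^{-\mu_T}$ between the time-averaged magnetization and temperature and their infinite-size values. They compared these with the saddle-point prediction

$$
\delta_T=\delta_M^2+bN^{-(1-\alpha)},\qquad \mu_T=\min(2\mu_M,\,1-\alpha). \tag{1.2}
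$$

This prediction concerns canonical averages, and it does not determine $\mu_M$.

Related rigorous work is of three kinds.

- Mean-field fluctuations obey the linearized Vlasov equation on finite time intervals [5], and their long-time behavior is known when $N\to\infty$ is taken first [6]. Near equilibrium, conserved norms relative to the Gibbs measure give access to times $N^r$ with small $r$ [7] and to singular forces [8].
- A threshold at $\alpha=1/2$ occurs for noisy particles with power-law weights on finite time intervals [9,10]. An analogous threshold occurs for static Ising models [11].
- Khinchin's theorem and its extension [12] identify time and ensemble averages without ergodicity, but only to macroscopic accuracy.

We know of no result that determines infinite-time averages to the accuracy of the finite size effect. Static concentration does not suffice for this, because the magnetization fluctuates by as much as its mean, and the initial data of [4] are out of equilibrium at this accuracy.

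In this article we obtain the exponents and amplitudes for the time averages themselves. We cut a trajectory into windows and compare the state at each instant with equilibrium, an idea taken from [7] and from the entropy method [13]. Within each window, Landau damping supplies the required averaging.

## 2. Theoretical Results

Put $u_i=e^{iq_i}$ and

$$
M=\frac1N\Big|\sum_iu_i\Big|,\qquad T^d=\frac1N\sum_ip_i^2,\qquad W=u^*Ju .
$$

Let $\langle X\rangle_t=t_0^{-1}\int_0^{t_0}X\,dt$. For $t_0=\infty$ this means the Birkhoff limit. With $U=H/N$ the energy density of the trajectory, the discrepancies are

$$
\delta_M=\langle M\rangle_t,\qquad \delta_T=\langle T^d\rangle_t-(2U-1).
$$

The row sums of $J$ equal $\lambda_0=1-b/\tilde N$. Hence (1.1) gives the exact identity

$$
\delta_T=\frac b{\tilde N}+\frac{\langle W\rangle_t}{N}. \tag{2.1}
$$

Let $T=1/\beta$ lie in a compact subset of $(1/2,\infty)$, and let $\lambda_k$ be the eigenvalues of $J$. Define

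$$
S=\sum_k\lambda_k^2,\qquad D=\sum_k\frac{\lambda_k^2}{2T-\lambda_k},\qquad m=\sqrt{\frac{\pi T}{4T-2}} .
$$

The quantity $D$ is the ring (Debye–Hückel) sum of the model, and it is comparable to $S$.

Let $\gamma$ be the Gibbs measure at temperature $T$, with averages $\langle\cdot\rangle$. We draw the initial condition from any law $\nu$ such that

$$
\|d\nu/d\gamma\|_{L^2(\gamma)}\le e^h,\qquad 1\le h\le N^{1-\varepsilon}, \tag{2.2}
$$

where $\varepsilon>0$ is fixed. Throughout, $N$ is large and $\sigma=S+h$. The constants $C,c>0$ depend only on $d,\alpha,b,\varepsilon$ and the range of $T$.

**Theorem 1.** *For all $1\le t_0\le\infty$,*

$$
\mathbb E_\nu\Big|N\big(\delta_T-b/\tilde N\big)-D\Big|\le C\sigma\,\big(t_0^{-1/2}+N^{-c}\big).
$$

**Theorem 2.** *If $h^4\sigma\le N$, then for all $h\le t_0\le\infty$,*

$$
\mathbb E_\nu\big|\sqrt N\,\delta_M-m\big|\le C\Big[(h/t_0)^{1/2}+(h^4\sigma/N)^{1/10}\Big].
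$$

Three choices of initial data are of interest.

1. The canonical measure $\gamma$ has $h=1$.
2. The law $\gamma_0$ of independent uniform angles and independent Maxwellian momenta has $h=CS$ (Lemma 2). This is the supercritical initial condition of [4]. Subtracting the mean momentum, as is done there, changes neither $M(t)$ nor $W(t)$.
3. The microcanonical measure at fixed $U>3/4$ and zero total momentum is singular. The Appendix shows that both theorems still hold for it, with $h=C\log N$ and $T=2U-1+O(N^{-c})$.

Let $I=\int|x|^{-\alpha}dx$ and $\ell_k=I^{-1}\int|x|^{-\alpha}\cos(2\pi k\cdot x)\,dx$, both over $[-\frac12,\frac12]^d$. Let $\omega_d$ be the area of the unit sphere. Then $\tilde N\sim IN^{1-\alpha/d}$, and we show in §3 that

$$
D\sim\begin{cases}
\displaystyle\sum_{k\in\mathbb Z^d}\frac{\ell_k^2}{2T-\ell_k}, & \alpha<d/2,\\[3mm]
\displaystyle\frac{\omega_d}{2TdI^2}\,\log N, & \alpha=d/2,\\[3mm]
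\displaystyle\frac{N^{2\alpha/d-1}}{2TI^2}\sum_{x\in\mathbb Z^d\setminus\{0\}}|x|^{-2\alpha}, & \alpha>d/2.
\end{cases} \tag{2.3}
$$

Thus for $t_0=\infty$, and in probability as $N\to\infty$,

$$
\delta_T=\frac b{\tilde N}+\frac DN\,(1+o(1)),\qquad \delta_M=\frac m{\sqrt N}\,(1+o(1)). \tag{2.4}
$$

The first formula holds for all three initial laws and all $\alpha<d$. The second holds for all $\alpha<d$ for the two equilibrium laws. For $\gamma_0$ it holds when $S^5=o(N)$, that is, for $\alpha<3d/5$.

The exponents are therefore

$$
\mu_M=\frac12,\qquad
\mu_T=\begin{cases}1-\alpha/d, & b>0,\\ \min(1,\,2-2\alpha/d), & b=0,\end{cases}
$$

with a logarithmic factor when $b=0$ and $\alpha=d/2$.

This proves the exponent relation in (1.2) for $b>0$. By (2.1), however, the exponent $1-\alpha$ comes only from the normalization. The remaining part of $\delta_T$ is $D/N$, which is much larger than the term $\delta_M^2$ of (1.2) when $\alpha\ge d/2$. For example, for $d=1$, $b=0$ and $1/2<\alpha<1$,

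$$
\delta_T\sim\frac{(1-\alpha)^2\,\zeta(2\alpha)}{4^\alpha\,T}\,N^{-2(1-\alpha)} .
$$

## 3. Static Estimates

In this section the configuration $z=(q,p)$ has any law $\nu$ satisfying (2.2). We write $X\prec y$ if $\|X\|_{L^n(\nu)}\le C_ny$ for every $n\ge1$. Such bounds can be multiplied by Hölder's inequality, and summed or integrated by Minkowski's inequality. Vectors are multiplied entrywise, and $\|\cdot\|$ is the Euclidean norm.

The matrix $J$ has norm at most $1$ on $\ell^2$ and on $\ell^\infty$, and $\operatorname{tr}J=0$. Translation invariance gives $|(J^n)_{ii}|\le S/N$ for $n\ge2$.

Fix $\kappa\in(0,1)$ with $\alpha(1+\kappa)<d$. Comparison with an integral gives $\sum_jJ_{ij}(NJ_{ij})^\kappa\le C$. Consequently $\lambda_0^2\le S\le CN^{1-\kappa}$ and $\sigma\le CN^{1-c}$.

For $K\ge1$ write $J=J'+J''$, where $J''$ keeps the entries not exceeding $K/N$. Then

$$
\|J'\|\le CK^{-\kappa}\ \text{ on }\ell^2\text{ and }\ell^\infty,\qquad \sum_j(J''_{ij})^2\le K/N. \tag{3.1}
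$$

We first verify (2.3). For $\alpha<d/2$, Riemann sums and Parseval's identity give $\lambda_k\to\ell_k$ and $S\to\sum\ell_k^2$. Hence the spectrum converges in $\ell^2$, and the first line follows.

For $\alpha\ge d/2$ the sum $S=N\tilde N^{-2}\sum_{j\ne i}r_{ij}^{-2\alpha}$ diverges. By (3.1), the number of eigenvalues whose modulus exceeds a fixed threshold stays bounded. Hence $\sum|\lambda_k|^3=o(S)$ and $D\sim S/2T$, which gives the other two lines.

The next lemma uses the local Ward identity method of Aizenman and Simon [14].

**Lemma 1.** *Let $0\le\beta<2$, and let the angles have density proportional to $e^{\beta W/2}$. Let $\zeta$ be a circular complex Gaussian vector with covariance $\Gamma=(1-\beta J/2)^{-1}$. For every polynomial $P$ with nonnegative coefficients,*

$$
0\le\langle P(u,\bar u)\rangle\le\mathbb EP(\zeta,\bar\zeta).
$$

*Proof.* Expanding the exponential shows that $\langle u^n\rangle\ge0$ for $n\in\mathbb Z^N$. Integration by parts in $q_x$ gives

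$$
n_x\langle u^n\rangle=\frac\beta2\sum_jJ_{xj}\big\langle u^n(\bar u_xu_j-u_x\bar u_j)\big\rangle. \tag{3.2}
$$

Only monomials with equally many factors $u$ and $\bar u$ contribute. Let $F(x)=\langle u_xu_{x_2}\cdots u_{x_r}\bar u_{y_1}\cdots\bar u_{y_r}\rangle$, and let $F_l$ be this average with $u_x$ and $\bar u_{y_l}$ deleted.

If $x=y_l$, then $F(x)=F_l$. If $x$ is none of the $y_l$, then $n_x\ge1$ and (3.2) gives $F(x)\le\frac\beta2(JF)(x)$. Thus $F\le\frac\beta2JF+\sum_lF_l\mathbf 1_{y_l}$.

Iteration yields $F(x)\le\sum_l\Gamma_{xy_l}F_l$. Wick's rule is the same recursion with equality, so induction on $r$ finishes the proof. ∎

**Lemma 2.** *The law $\gamma_0$ satisfies (2.2) with $h=CS$. Let $\xi\ge0$. If $\gamma(\xi>x)\le Ce^{-x}$ for all $x\ge0$, then $\xi\prec h$. If $\gamma_0(\xi>x)\le Ce^{-x}$ for all $x\ge0$, then $\xi\prec\sigma$.*

*Proof.* Put $\Xi(\theta)=\mathbb E_{\gamma_0}e^{\theta W/2}$. For $|\theta|<2$, Jensen's inequality, Lemma 1 with $\beta=0$, and $\operatorname{tr}J=0$ give

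$$
1\le\Xi(\theta)\le\det(1-|\theta|J/2)^{-1}\le e^{C_\theta S}.
$$

The first claim follows from $\|d\gamma_0/d\gamma\|^2_{L^2(\gamma)}=\Xi(\beta)\Xi(-\beta)$.

Choose $\vartheta>1$ with $\vartheta\beta<2$. For every event $E$, Hölder's inequality gives

$$
\nu(E)\le e^h\gamma(E)^{1/2},\qquad \gamma(E)\le\Xi(\vartheta\beta)^{1/\vartheta}\gamma_0(E)^{1-1/\vartheta}.
$$

Integrating the tails proves the other claims. ∎

We use Talagrand's inequality in the form given by Klein and Rio [15]. Let the $z_i$ be independent, and let $Z=\sup_f\sum_if_i(z_i)$. The supremum runs over a countable family of sequences of centered real functions with $|f_i|\le B$ and $\sum_i\mathbb Ef_i^2\le V$. Then, with probability at least $1-2e^{-x}$,

$$
|Z-\mathbb EZ|\le C\sqrt{(V+B\,\mathbb EZ)\,x}+CBx. \tag{3.3}
$$

For a single sequence this is Bernstein's inequality.

We apply (3.3) and Hoeffding's inequality conditionally on some of the variables. The resulting bound always holds with $x$ replaced by a random variable $\xi$ having an exponential tail, and Lemma 2 then controls $\xi$.

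Call a vector $f$ *local* if $f_i$ depends only on $(q_i,p_i)$, satisfies $|f_i|\le2$, and is centered under $\gamma_0$. If $g$ is local and $w$ depends only on the sites outside a set $A$, Hoeffding's inequality gives

$$
\Big|\sum_{i\in A}w_ig_i\Big|\le C\|w\|\sqrt\xi,\qquad \xi\prec\sigma. \tag{3.4}
$$

Let $\mathbb E_A$ be the uniform average over sets of sites, and put $f^A=f\mathbf 1_{A^c}$. The standard decoupling identity is $\sum_{i\ne j}x_{ij}=4\,\mathbb E_A\sum_{i\in A,\,j\notin A}x_{ij}$.

**Lemma 3.** *For local $f,f',g$,*

$$
\|Jf\|\prec\sqrt\sigma,\qquad \|Jf\|_\infty\prec N^{-c},\qquad \|J(g\,Jf)\|\prec N^{-c}\sqrt\sigma,
$$

$$
\sum_ig_i(Jf)_i(Jf')_i\prec N^{-c}\sigma .
$$

*Proof.* For the first bound we may take $f$ real. Gaussian linearization and Hoeffding's lemma give

$$
\mathbb E_{\gamma_0}e^{\|Jf\|^2/16}\le\det(1-J^2/2)^{-1/2}\le e^{CS},
$$

and Lemma 2 applies.

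For the second, (3.1), Hoeffding's inequality and a union bound give

$$
\|Jf\|_\infty\prec K^{-\kappa}+\sqrt{K(\sigma+\log N)/N}.
$$

Take $K$ to be a small power of $N$.

For the third, $\|J'(g\,Jf)\|\prec K^{-\kappa}\sqrt\sigma$. By decoupling and (3.4), each entry of the other part satisfies

$$
[J''(g\,Jf)]_l=4\,\mathbb E_A\sum_{i\in A}g_iJ''_{li}(Jf^A)_i\prec K\sigma/N .
$$

That part therefore has norm $\prec K\sigma/\sqrt N$. Again take $K$ to be a small power of $N$.

For the fourth, counting triples of sites shows that the sum equals

$$
8\,\mathbb E_A\sum_{i\in A}g_i(Jf^A)_i(Jf'^A)_i-\sum_{i\ne j}J_{ij}^2\,g_if_jf'_j .
$$

The first term is $\prec N^{-c}\sigma$ by (3.4) and the first two bounds. After decoupling, the second term has weights $|w_i|\le4S/N$, so it is $\prec S\sqrt{\sigma/N}$. ∎

We now introduce the linear response. Define

$$
\chi(s)=\frac s2e^{-Ts^2/2},\qquad \int_0^\infty\chi(s)\,ds=\frac1{2T}<1 .
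$$

All time convolutions run over $[0,s]$. For $|\lambda|\le1$ put $R_\lambda=\sum_{n\ge1}\lambda^n\chi^{*n}$ and $G_\lambda x=x+R_\lambda*x$. Then $\int_0^\infty(1+s)|R_\lambda|\,ds\le C|\lambda|$.

With $\hat\chi(p)=\int_0^\infty\chi(s)e^{-ips}ds$ and $\hat G_\lambda=(1-\lambda\hat\chi)^{-1}$, we have

$$
(G_\lambda e^{ip\,\cdot})(s)=e^{ips}\hat G_\lambda(p)+O\Big(\int_s^\infty|R_\lambda|\Big). \tag{3.5}
$$

The last integral is $O(|\lambda|)$ both in $L^\infty(ds)$ and in $L^1(ds)$.

For $p$ with the Maxwellian density $\varphi$, the classical fluctuation–dissipation sum rule reads

$$
\mathbb E|\hat G_\lambda(p)|^2=\frac{2T}{2T-\lambda}. \tag{3.6}
$$

To prove it, note that $\operatorname{Im}\hat\chi=-\pi p\varphi/2T$ and $\operatorname{Im}\hat G_\lambda=\lambda|\hat G_\lambda|^2\operatorname{Im}\hat\chi$. The Dirichlet integral then gives

$$
\frac\lambda{2T}\,\mathbb E|\hat G_\lambda|^2=-\frac1\pi\int\frac{\operatorname{Im}\hat G_\lambda(p)}p\,dp=\int_0^\infty R_\lambda\,ds=\frac\lambda{2T-\lambda}.
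$$

Since $\mathbb Ee^{ip(s-s')}=e^{-T(s-s')^2/2}$ is an integrable kernel, we also have, for every $\phi\in L^2[0,\tau]$,

$$
\mathbb E\Big|\int_0^\tau\phi(s)e^{ips}ds\Big|^2\le C\int_0^\tau|\phi|^2ds. \tag{3.7}
$$

For vector-valued functions on $[0,\tau]$, put $(x,y)=\tau^{-1}\int_0^\tau x(s)^*y(s)\,ds$ and $G=\sum_{n\ge0}J^n\chi^{*n}*$. The operators $G$ and $G^*$ commute with $J$. They are bounded on $L^2(\ell^2)$ and on $L^1(\ell^\infty)$, uniformly in $\tau$ and $N$.

Define the following functions of a single configuration:

$$
a_s=ue^{ips},\qquad g_s=e^{ips}-e^{-Ts^2/2},\qquad \rho_s=g_s\,Ju-u^2e^{ips}J\bar u,\qquad Q=(Ga,JGa).
$$

**Proposition 1.** *For $1\le\tau\le\sqrt N$ and $0\le s\le\tau$,*

$$
\|Ja_s\|\prec\sqrt\sigma,\qquad \|J\rho_s\|\prec N^{-c}\sqrt\sigma,\qquad (Ja_s)^*\rho_s\prec N^{-c}\sigma,
$$

$$
Q-D\prec\sigma(\tau^{-1/2}+N^{-c}).
$$

*Proof.* The first three bounds follow from Lemma 3.

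Under $\gamma_0$, every Fourier mode of $a_s$ has time covariance $e^{-T(s-s')^2/2}$. By (3.5), (3.6) and $\sum\lambda_k=0$,

$$
\mathbb E_{\gamma_0}Q=\sum_k\lambda_k\Big[\frac{2T}{2T-\lambda_k}+O\Big(\frac{|\lambda_k|}\tau\Big)\Big]=D+O(S/\tau).
$$

Expand $Q=\sum_{i,j}Q_{ij}$ according to the sites of its two factors $a$. The off-diagonal terms have mean zero under $\gamma_0$.

The term $Q_{ii}$ depends only on site $i$. Since $J_{ii}=0$,

$$
|Q_{ii}|\le\sum_{n+n'\ge1}|(J^{n+n'+1})_{ii}|\,(2T)^{-n-n'}\le CS/N .
$$

Hoeffding's inequality and Lemma 2 give $\sum_iQ_{ii}-\mathbb E_{\gamma_0}Q\prec S\sqrt{\sigma/N}$.

The off-diagonal part equals $4\,\mathbb E_A\sum_{i\in A}y_i$, where

$$
y_i=\frac1\tau\int_0^\tau\overline{a_{s,i}}\,w_i(s)\,ds,\qquad w=G^*GJa^A .
$$

Under $\gamma_0$, given the sites outside $A$, the $y_i$ with $i\in A$ are independent and centered. By (3.7) and Lemma 3, Bernstein's inequality applies with

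$$
B=\frac C\tau\int_0^\tau\|Ja_s^A\|_\infty ds\prec N^{-c},\qquad V=\frac C{\tau^2}\int_0^\tau\|Ja_s^A\|^2ds\prec\frac\sigma\tau .
$$

Thus $\sum_{i\in A}y_i\prec\sigma\tau^{-1/2}+\sigma N^{-c}$. ∎

For the magnetization, put $\psi_s(p)=(G_{\lambda_0}g)(s)$ and

$$
X=\frac1{\sqrt N}\sum_iu_i,\qquad Y=\frac1{\sqrt N}\sum_iu_i^2(J\bar u)_i,
$$

$$
Z_1=\frac1\tau\int_0^\tau\Big|\frac1{\sqrt N}\sum_iu_i\psi_s(p_i)\Big|ds,\qquad
Z_2=\frac1\tau\int_0^\tau\Big|\sum_i(Ju-u^2J\bar u)_i\,g_s(p_i)\Big|ds .
$$

**Proposition 2.** *If $h^4\sigma\le N$ and $h\le\tau\le\sqrt N$, then*

$$
X\prec\sqrt h,\qquad Y\prec h^{3/2}\sqrt{S/N},\qquad Z_1-m\prec\sqrt{h/\tau}+(\sigma/N)^{1/6},\qquad Z_2\prec\sqrt\sigma .
$$

*Proof.* Let $P$ have degree $j$ and nonnegative coefficients. Lemma 1 and Gaussian hypercontractivity give $\langle|P|^{2n}\rangle\le(2n)^{jn}(\mathbb E|P(\zeta)|^2)^n$. By Lemma 2,

$$
P\prec h^{j/2}\big(\mathbb E|P(\zeta)|^2\big)^{1/2}.
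$$

We have $\sum_l\Gamma_{il}\le C$, $(J\Gamma)_{ii}=D/N$ and $(J\Gamma J)_{il}\le CS/N$. Hence $\mathbb E|X(\zeta)|^2\le C$, and Wick's rule gives

$$
\mathbb E|Y(\zeta)|^2=\frac1N\sum_{i,l}\big[2(J\Gamma J)_{il}\Gamma_{il}^2+4(D/N)^2\Gamma_{il}\big]\le CS/N .
$$

This proves the first two bounds. The same argument with a union bound under $\gamma$ gives $\|Ju\|_\infty\prec\sqrt{S(h+\log N)/N}$.

Under $\gamma$ the momenta are independent of one another and of the angles. Both $Z_1$ and $Z_2$ have the form

$$
Z=\sup_{|\phi|\le1}\operatorname{Re}\sum_iw_i\,\frac1\tau\int_0^\tau\phi(s)f_s(p_i)\,ds ,
$$

where $w=w(q)$ and $f$ is $\psi$ or $g$. The supremum may be restricted to a countable dense family.

Condition on $q$. Then $\mathbb E[Z|q]\le C\|w\|$. By (3.7), inequality (3.3) applies with $B=C\|w\|_\infty$ and $V=C\|w\|^2/\tau$, and the resulting $\xi$ satisfies $\xi\prec h$.

For $Z_2$ this gives

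$$
Z_2\le C\|w\|\big(1+\sqrt{\xi/\tau}\big)+C\xi\|w\|_\infty\prec\sqrt\sigma ,
$$

because $|w_i|\le2|(Ju)_i|$ and $h\le N^{1/5}$. For $Z_1$ we have $|w_i|=N^{-1/2}$, so $Z_1-\mathbb E[Z_1|q]\prec\sqrt{h/\tau}$.

It remains to compute $\mathbb E[Z_1|q]$. Fix $s$, and apply Lindeberg's replacement to the function $(N^{-1/3}+|x|^2)^{1/2}$. At a cost $O(N^{-1/6})$, the sum $N^{-1/2}\sum u_i\psi_s(p_i)$ is replaced by a centered complex Gaussian variable $\eta_s$ with

$$
\mathbb E|\eta_s|^2=\mathbb E|\psi_s|^2,\qquad |\mathbb E\eta_s^2|\le|\mathbb E\psi_s^2| .
$$

By (3.5), $\psi_s=e^{ips}\hat G_{\lambda_0}(p)$ up to an error that is bounded and integrable in $s$, uniformly in $p$. Moreover, $\mathbb E[e^{2ips}\hat G_{\lambda_0}^2]$ is integrable in $s$, being a Gaussian convolved with a finite measure.

By (3.6), the covariance of $\eta_s$ therefore differs by an integrable function of $s$ from that of a circular Gaussian with second moment $2T/(2T-\lambda_0)$. The latter has mean modulus $m+O(1/\tilde N)$, and $1/\tilde N\le\sqrt{S/N}$. The mean modulus of a centered Gaussian vector is $\frac12$-Hölder in its covariance. Hence

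$$
\mathbb E[Z_1|q]=m+O\big(\tau^{-1/2}+N^{-1/6}+\sqrt{S/N}\big).\qquad ∎
$$

## 4. Dynamical Results

The Hamiltonian flow preserves $\gamma$, so it preserves the norm in (2.2). Propositions 1 and 2 therefore hold for $z(t)$ at every time $t$, with the same constants. They are the only probabilistic input in this section.

Consider a window of length $\tau$ that starts at an arbitrary time, and relabel it $[0,\tau]$. The equations of motion are $\dot q_i=p_i$ and $\dot p_i=\operatorname{Im}[\bar u_i(Ju)_i]$. They give

$$
\frac d{dt}\,a_{s-t}(z(t))=i(s-t)\,\dot p\;a_{s-t}(z(t))=\chi(s-t)Ju(t)+\frac{s-t}2\rho_{s-t}(z(t)). \tag{4.1}
$$

Integrate from $0$ to $s$, and write $a(s)=a_s(z(0))$. We obtain the exact formula

$$
u=G(a+r),\qquad r(s)=\int_0^s\frac{s-t}2\,\rho_{s-t}(z(t))\,dt. \tag{4.2}
$$

The term $Ga$ solves the linearized lattice Vlasov equation of [16].

*Proof of Theorem 1.* Let $1\le\tau\le\sqrt N$. The average of $W$ over the window is $(u,Ju)$. Write $|x|_\tau=(x,x)^{1/2}$.

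The operator $G^*G-1$ is a bounded operator multiplied by $J$. Substituting (4.2), we find

$$
\big|(u,Ju)-Q(z(0))-2\operatorname{Re}(a,Jr)\big|\le C\big(|Ja|_\tau+|r|_\tau\big)\,|Jr|_\tau .
$$

Since $\|\rho_s\|\le3\|Ju\|$, Proposition 1 gives

$$
|Ja|_\tau\prec\sqrt\sigma,\qquad |r|_\tau\prec\tau^2\sqrt\sigma,\qquad |Jr|_\tau\prec\tau^2N^{-c}\sqrt\sigma .
$$

To bound $(a,Jr)$, we move its two factors to the same instant. The first equality in (4.1) gives

$$
\|a(s)-a_{s-t}(z(t))\|\le\tau\int_0^t\|Ju(t')\|\,dt'\prec\tau^2\sqrt\sigma .
$$

Therefore

$$
a(s)^*J\rho_{s-t}(z(t))=\big[(Ja_{s-t})^*\rho_{s-t}\big](z(t))+\big[a(s)-a_{s-t}(z(t))\big]^*J\rho_{s-t}(z(t))\prec\tau^2N^{-c}\sigma .
$$

Integrating in $t$ and $s$ yields $(a,Jr)\prec\tau^4N^{-c}\sigma$. Altogether, for some fixed $c_1\in(0,1)$,

$$
(u,Ju)-D\prec\sigma\big(\tau^{-1/2}+\tau^4N^{-c_1}\big), \tag{4.3}
$$

uniformly in the starting time of the window.

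Put $\tau_*=N^{c_1/5}$. If $t_0\le\tau_*$, use a single window. If $\tau_*<t_0<\infty$, divide $[0,t_0]$ into equal windows of length between $\tau_*$ and $2\tau_*$, and average (4.3). For $t_0=\infty$, Birkhoff's theorem gives the limit almost surely, and Fatou's lemma preserves the bound. Identity (2.1) completes the proof. ∎

*Proof of Theorem 2.* Let $h\le\tau\le\sqrt N$, and sum (4.2) over the sites. This gives $X=G_{\lambda_0}(X_1+X_2)$, where

$$
X_1(s)=e^{-Ts^2/2}X(0)+\frac1{\sqrt N}\sum_iu_i(0)\,g_s(p_i(0)),
$$

$$
X_2(s)=\int_0^s\Big[\frac{s-t}{2\sqrt N}\sum_i(Ju-u^2J\bar u)_i\,g_{s-t}(p_i)-\chi(s-t)Y\Big](z(t))\,dt .
$$

Since $G_{\lambda_0}$ is bounded on $L^1$,

$$
\Big|\frac1\tau\int_0^\tau|X(s)|\,ds-Z_1(z(0))\Big|\le\frac{C|X(0)|}\tau+C\int_0^\tau\Big[\frac{\tau Z_2}{\sqrt N}+\frac{|Y|}\tau\Big](z(t))\,dt .
$$

Now $|X|=\sqrt N\,M$. By Proposition 2 and $h\le\tau$,

$$
\frac1\tau\int_0^\tau\sqrt N\,M\,ds-m\prec\sqrt{h/\tau}+\tau^2\sqrt{\sigma/N}+(\sigma/N)^{1/6}.
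$$

Take $\tau_*=(hN/\sigma)^{1/5}$. The hypothesis gives $h\le\tau_*\le N^{1/5}$. At $\tau=\tau_*$ the first two terms both equal $(h^4\sigma/N)^{1/10}$, and the third is smaller. Dividing $[0,t_0]$ into windows as before proves the theorem. ∎

## 5. Conclusions

Above the critical energy, the finite size effects of the time averages are given by (2.3) and (2.4). The magnetization has the same exponent and amplitude as in the HMF model. The interaction range enters the temperature through the ring sum $D$. It changes only the amplitude of this contribution for $\alpha<d/2$, and it changes the exponent for $\alpha>d/2$.

Two questions are not settled here.

- For independent initial data with $3d/5\le\alpha<d$, we have determined $\delta_T$ but not $\delta_M$.
- The critical energy and the ordered phase are not covered, since the proof needs $\int\chi<1$. At criticality, simulations indicate anomalous dynamical scaling of the magnetization [17].

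## Appendix

We show that canonical averages have the same finite size effects as time averages, and we extend the theorems to fixed energy.

Fix $U>3/4$ and, as in [4], define $T_N$ by $\langle H\rangle=NU$. The mean energy is continuous and increasing in $T$. Lemma 1 gives $0\le\langle W\rangle\le D$ for $T>1/2$. Hence $T_N$ is well defined and

$$
T_N=2U-1+b/\tilde N+\langle W\rangle/N\ \longrightarrow\ 2U-1 .
$$

Apply Theorems 1 and 2 with $\nu=\gamma$ and $t_0=\infty$. By stationarity,

$$
T_N-(2U-1)=\frac b{\tilde N}+\frac DN\big(1+O(N^{-c})\big),\qquad \sqrt N\,\langle M\rangle=m+O(N^{-c}).
$$

This proves, in the supercritical regime, the agreement of the two kinds of averages that was observed numerically in [4].

From now on $T=T_N$. We first show that $\operatorname{Var}_\gamma W\le CS$. Ginibre's inequality [18] states that any two functions $\cos(n\cdot q)$ and $\cos(n'\cdot q)$ have nonnegative covariance in a ferromagnetic XY model. Thus every $\langle u^n\rangle$ is nondecreasing in $\beta$.

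Put $F_{xy}=\langle u_x\bar u_y\rangle$, and let a prime denote $d/d\beta$. For $x\ne y$, differentiating (3.2) gives

$$
F'_{xy}\le F_{xy}/\beta+\tfrac\beta2(JF')_{xy}.
$$

This also holds for $x=y$, where $F'_{xx}=0$. Since $F\le\Gamma$ entrywise, iteration gives $F'\le\Gamma^2/\beta$ entrywise. Using $\operatorname{tr}J=0$,

$$
\operatorname{Var}_\gamma W=2\operatorname{tr}(JF')\le2T\operatorname{tr}(J\Gamma^2)\le CS .
$$

Let $v=N^{-1/2}\sum p_i$, let $p^\perp$ be the part of $p$ orthogonal to the constants, and put $H_0=H-v^2/2$. Under $\gamma$, the variables $v$, $\|p^\perp\|^2$ and $W$ are independent.

The variable $\|p^\perp\|^2/2$ is Gamma distributed with variance of order $N$. Also $|W-\langle W\rangle|\le C\sqrt N$ with probability at least $1/2$. Hence the joint density $\Pi$ of $(H_0,v)$ at $(NU,0)$ satisfies $\Pi\ge cN^{-1/2}$.

The microcanonical measure is $\delta(H_0-NU)\,dq\,dp^\perp/\Omega$ with $v=0$, where $\Omega$ is the normalization. We smear it as follows. Choose $e$ and $v$ independently and uniformly in $[0,N^{-4}]$. Dilate $p^\perp$ so that $H_0$ increases by $e$, and give the center of mass the value $v$. This moves $p$ by at most $2N^{-2}$.

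In the coordinates $(q,\omega,H_0,v)$, where $\omega$ is the direction of $p^\perp$, Lebesgue measure is $\|p^\perp\|^{N-3}dq\,d\omega\,dH_0\,dv$. The dilation increases $\|p^\perp\|$, so the smeared law has Lebesgue density at most $N^8/\Omega$. On its support, $\gamma$ has density

$$
\Pi\,e^{-\beta(e+v^2/2)}/\Omega\ \ge\ cN^{-1/2}/\Omega .
$$

The smeared law therefore satisfies (2.2) with $h=C\log N$.

For $\tau\le\sqrt N$, every quantity in Propositions 1 and 2 is $CN$-Lipschitz in $p$. Smearing thus changes it by $O(1/N)$, which is within the stated bounds. So both propositions hold under the microcanonical measure itself. This measure is invariant under the flow, and §4 applies without change.
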